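\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{On the product of the conjugacy class sizes\\ of a finite soluble group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group, and let $h(G)$ be the product of the sizes of its conjugacy classes divided by the product of the degrees of its irreducible characters. The Harada--Chigira conjecture asserts that $h(G)$ is an integer divisible by the order of the derived subgroup~$G'$. We prove this conjecture for all soluble groups. The proof rests on counting the commuting pairs in two cosets of a normal subgroup. As an application we show that, for soluble $G$, the numbers $h(G)$ and $|G'|$ have the same prime divisors.
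\end{abstract}

\section{Introduction}

Let $G$ be a finite group with conjugacy classes $K_1,\dots,K_k$ and irreducible complex characters $\chi_1,\dots,\chi_k$, and let
\[
h(G)=\frac{|K_1|\cdots|K_k|}{\chi_1(1)\cdots\chi_k(1)}.
\]
Harada \cite[Conjecture II]{Harada} conjectured that $h(G)$ is an integer. Chigira, on computational evidence, proposed the stronger statement that it is a multiple of $|G'|$ (see \cite{HK}). In this paper we prove the stronger statement for every soluble group (Theorem~\ref{main}). The divisor cannot in general be enlarged: if $G$ is dihedral of twice odd order then $h(G)=|G'|$.

Harada's original statement is known for symmetric and alternating groups \cite{Hida}, for general linear and unitary groups \cite{HS}, and for groups whose Sylow subgroups are abelian \cite{Kiyota}. Harouni \cite{Harouni} has recently proved it for nilpotent groups. Chigira's statement was proved for groups of nilpotency class two by Miyamoto \cite{Miyamoto}; see also \cite{Abe}. As far as we know it has remained open even for $p$-groups.

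Our starting point is a paper of Britnell and Wildon \cite{BW}, who study how the classes of $G$ are distributed between the cosets of a normal subgroup with cyclic quotient. They count the commuting pairs in two cosets first by one coordinate and then by the other, and so find that the answer depends only on the subgroup which the cosets generate. We use the same count in a twisted form (Lemma~\ref{coset}), which goes back in essence to Gallagher \cite{Gallagher} and Isaacs \cite[\S9]{Isaacs73}. The symmetry between the two coordinates then lets us convert a sum over pairs, whose terms have uncontrolled signs, into a sum over conjugacy classes (Lemma~\ref{average}).

Several other ideas are borrowed. Harouni's argument for $p$-groups combines the subadditivity of entropy on commuting pairs with the inequality of the arithmetic and geometric means; Sections~\ref{entropy} and~\ref{pgroups} adapt and sharpen it. Alternating sums over chains of $p$-subgroups come from Kn\"orr and Robinson \cite{KR}. The characters constructed in Lemma~\ref{family} are modelled on the $B_\pi$-characters of Isaacs \cite{Isaacs84}. Lemma~\ref{linear} is a relative form of the bounds of Winter \cite{Winter} for Sylow subgroups of linear groups.

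We work down from the theorem. Section~\ref{reduction} expresses the power of $p$ in $h(G)$ in a form which reduces the problem to three inequalities. The first is proved in Section~\ref{entropy}. The second is reduced in Section~\ref{gain} to a statement about linear groups, which is proved in Section~\ref{lineargroups}. The third, which is the theorem for $p$-groups, is left to Section~\ref{pgroups}. Solubility is used throughout, and the conjecture for insoluble groups is not settled here.

From now on all groups are finite and soluble, and $p$ is a fixed prime. Logarithms are to base $p$, and $\nu$ is the $p$-adic valuation. The letters $x,y$ denote $p$-elements and $u,v$ denote $p'$-elements; $g_p$ and $g_{p'}$ are the two parts of $g$. A \emph{pair} is always an ordered pair of commuting elements. We use the standard facts about coprime action without comment.

\section{Statement of the main theorem and the principal lemma}

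\begin{theorem}\label{main}
Let $G$ be a finite soluble group. Then $h(G)$ is an integer divisible by~$|G'|$.
\end{theorem}

Write $d(\chi)=\nu|G|-\nu(\chi(1))$ for the defect of $\chi$, and $\Cl(G)$ for a set of class representatives. We have to show that the integer
\begin{equation}\label{defects}
\nu(h(G))=\sum_{\chi\in\Irr(G)}d(\chi)-\sum_{g\in\Cl(G)}\nu|C_G(g)|
\end{equation}
is at least $\nu|G'|$.

\begin{definition}
Let $u$ act on a group $L$, and choose a $u$-invariant subnormal series of $L$ whose factors are $p$-groups or $p'$-groups. We define $\lambda_L(u)$ to be the sum of $\log|Y:C_Y(u)|$ over the $p$-factors $Y$. We also set $\gamma=1/3$ if $p=2$, and $\gamma=1/2$ otherwise.
\end{definition}

The number $\lambda_L(u)$ does not depend on the series. It is additive over a normal subgroup and its quotient, and does not increase on passing to a subgroup. If $X$ is an $\F_p$-space then $\lambda_X(u)=\dim[X,u]$.

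Our inductions require twisted group algebras. Let $\alpha$ be a $2$-cocycle on $G$ whose values are roots of unity. It factorizes as $\alpha_p\alpha_{p'}$, and we call it a $p$-cocycle or a $p'$-cocycle if it equals one of these factors. For a pair $(g,h)$, conjugation by $h$ multiplies the basis element $g$ of $\mathbb{C}^\alpha G$ by a scalar $\pr gh$. This pairing is alternating and bimultiplicative, so $\pr xu=1$. The element $g$ is \emph{regular} if $\pr gh=1$ for all $h\in C_G(g)$. We write $\Cl(G,\alpha)$ for a set of representatives of the regular classes, and $\Irr(G,\alpha)$ for the irreducible characters of $\mathbb{C}^\alpha G$. These two sets have the same size. The trivial cocycle is omitted from all notation.

Let $N\trianglelefteq G$ and $\bar G=G/N$. For $\theta\in\Irr(N,\alpha)$, Clifford theory provides a cocycle $\alpha_\theta$ on the stabilizer $\bar G_\theta$. It gives a bijection $\chi\leftrightarrow(\theta,\psi)$, where $\theta$ runs over orbit representatives and $\psi\in\Irr(\bar G_\theta,\alpha_\theta)$, such that $d(\chi)=d(\theta)+d(\psi)$. We write $\sum_{\theta/G}$ for a sum over orbit representatives, and $\pr{\ }{\ }_\theta$ for the pairing of $\alpha_\theta$. If $N$ is a $p'$-group, we may assume that $\alpha_p$ is inflated from $\bar G$ and restricts to $(\alpha_\theta)_p$. The same holds with $p$ and $p'$ interchanged.

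\begin{lemma}\label{coset}
Let $a$ and $b$ be commuting elements of $G/N$. Then
\[
\frac1{|N|}\sum_{\text{pairs }(g,h)\in a\times b}\pr gh=\sum_\theta\pr ab_\theta ,
\]
where $\theta$ runs over the elements of $\Irr(N,\alpha)$ fixed by $a$ and $b$. Consequently, for every class function $f$ on $\bar G$,
\begin{equation}\label{count}
\sum_{g\in\Cl(G,\alpha)}f(\bar g)=\sum_{\theta/G}\ \sum_{a\in\Cl(\bar G_\theta,\alpha_\theta)}f(a).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_a(N)$ be the space of $N$-fixed points in the span of the coset $a$ in $\mathbb{C}^\alpha G$. The trace of $b$ on $Z_a(N)$ is the average of the traces of its elements on that span, and this is the left-hand side. The part of $Z_a(N)$ belonging to $\theta$ is a line if $a$ fixes $\theta$, and is zero otherwise. The element $b$ permutes these lines, and acts on a fixed line by $\pr ab_\theta$. This gives the right-hand side. To obtain (\ref{count}), multiply by $f(a)/|\bar G|$ and sum over all pairs $(a,b)$.
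\end{proof}

The next lemma trades a function of two commuting elements for a function of one. Like the main theorem of \cite{BW}, it comes down to inversion over the divisors of the order of a cyclic group.

\begin{lemma}\label{average}
Let $M$ be an $\F_pG$-module. Let $w$ be a complex-valued function on the pairs of $p'$-elements of $G$, invariant under $(u,v)\mapsto(u,uv)$ and $(u,v)\mapsto(uv,v)$. Then
\[
\sum_{(u,v)}w(u,v)\dim[C_M(u),v]=\sum_{(u,v)}w(u,v)\tau(u),
\]
where $\tau$ is a real class function with $\tau(u)\le\gamma\dim[M,u]$.
\end{lemma}

\begin{proof}
Define $t$ by the equations $\sum_{d\mid n}\phi(d)t(d)=1-1/n$, where $\phi$ is Euler's function. M\"obius inversion gives $t(1)=0$ and $|t(d)|=d^{-2}\prod_{q\mid d}q\le1/d$ for $d>1$, the product being over primes. Let $\tau(u)$ be the sum of $t(\text{order of }\zeta)$ over the eigenvalues $\zeta$ of $u$ on $M$. Then $\tau(u)\le\gamma\dim[M,u]$.

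The definition of $t$ says that the two functions $1_{a=0,\,b\ne0}$ and $t(\text{order of }a)$ have the same sum over $(a,b)\in(\mathbb{Z}/n)^2$. By induction on $n$, they have the same sum over those $(a,b)$ which generate $\mathbb{Z}/n$. Now the two given maps generate an action of $\mathrm{SL}_2(\mathbb{Z})$. Fix one of its orbits; the pairs in it all generate the same abelian group $A$. If $\xi$ is an eigencharacter of $A$ on $M$, then $(\xi(u),\xi(v))$ is equally distributed over the generating pairs of the cyclic group $\xi(A)$. Summing over $\xi$ proves the identity on this orbit.
\end{proof}

\section{Reduction to three inequalities}\label{reduction}

For a $p'$-element $v$ of a group $C$, and a $v$-invariant $p$-subgroup $R$ of $C$, define $\mu_C(R,v)$ by the equations
\[
\sum_{R'\supseteq R}\mu_C(R',v)=1,
\]
where $R'$ runs over $v$-invariant $p$-subgroups. Thus $\mu_C(R,v)$ is the sum of $(-1)^m$ over the chains $R=R_0<\dots<R_m$ of such subgroups. The following two facts are checked by substituting into the defining equations.
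\begin{itemize}
\item[(M1)] If $v\in C_1\le C$, then $\mu_{C_1}(S,v)$ is the sum of $\mu_C(R,v)$ over those $R$ with $R\cap C_1=S$.
\item[(M2)] If $O$ is a normal $p$-subgroup of $C$, then $\mu_C(R,v)=\mu_{C/O}(R/O,Ov)$ when $R\supseteq O$, and $\mu_C(R,v)=0$ otherwise.
\end{itemize}

\begin{definition}
Given a cocycle $\alpha$, we define four functions of $(R,v)$:
\begin{enumerate}
\item $n(R,v)$ is the number of $v$-invariant characters in $\Irr(R,\alpha)$;
\item $j(R,v)$ is the sum of their defects;
\item $l(R,v)=\lambda_R(v)$;
\item $l^*(R,v)=\sum_{x\in\Cl(C_R(v))}\lambda_{C_R(x)}(v)$.
\end{enumerate}
For each of these functions $f$ we set
\begin{gather*}
f_C(v)=\sum_R\mu_C(R,v)\,|C_R(v)|\,f(R,v),\qquad
f(C,\alpha)=\frac1{|C|}\sum_{v\in C}f_C(v),\\
f[G,\alpha]=\frac1{|G|}\sum_{\text{pairs }(u,v)}\pr uv\,f_{C_G(u)}(v).
\end{gather*}
\end{definition}

The function $f_C$ depends on $\alpha$ only through the cohomology class of $\alpha_p$. For the trivial cocycle we have $f[G]=\sum_u f(C_G(u))$, where $u$ runs over representatives of the $p'$-classes. The next two lemmas allow these quantities to be computed along a chief series.

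\begin{lemma}\label{Vlayer}
Let $V$ be a normal $p'$-subgroup of $G$, and let $\bar G=G/V$. Then
\begin{enumerate}
\item $f(G,\alpha)=f(\bar G,\alpha)$ for every $p$-cocycle $\alpha$;
\item $f[G,\alpha]=\sum_{\eta/G}f[\bar G_\eta,\alpha_\eta]$ for every cocycle $\alpha$, where $\eta\in\Irr(V,\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $\mu$ as a sum over chains. The number $|C_R(v)|f(R,v)$ depends only on the images of $R$ and $v$ in $\bar G$. Fix a chain in $\bar G$, normalized by a $p'$-element $b$. Let $S$ be a $p$-subgroup of $G$ lifting its largest term, and put $V_0=C_V(S)$. The chain has $|V:V_0|$ lifts, all conjugate, and the elements of $b$ which normalize the lift inside $S$ form a coset $V_0v$. This proves (i).

For (ii), fix also a $p'$-element $a$ of $\bar G$ which centralizes $b$ and the chain. The elements of $a$ centralizing $S$ form a coset $a_0$ of $V_0$. As in Lemma~\ref{coset}, the sum of the pairing over all lifts of these data is $|V|\tr(v\mid Z_{a_0}(V_0))$. It therefore suffices to prove that
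\begin{equation}\label{brauer}
\tr(v\mid Z_{a_0}(V_0))=\sum_\eta\pr ab_\eta,
\end{equation}
where $\eta$ runs over the characters fixed by $a$, $b$ and $S$.

Let $\mathcal O$ be a sufficiently large complete discrete valuation ring of characteristic zero and residue characteristic $p$. Let $Z$ be the lattice of $V$-fixed points in the $\mathcal O$-span of $a$. The non-zero twisted $V$-class sums form a basis of $Z$. Since $\mathcal O^\alpha V$ is a product of matrix algebras, there is a second basis, indexed by the $a$-invariant characters $\eta$. Both bases are permuted up to scalars by $S\langle v\rangle$. In both, $S$ acts trivially on each line which it fixes, because $p$-elements pair trivially with $p'$-elements. So in either basis the $S$-fixed lines yield a basis of the Brauer quotient of $Z$ at $S$ (see \cite{Broue}). The trace of $v$ on their span is the value at $v$ of the Brauer character of this quotient, and is thus the same for the two bases.

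For the second basis this trace is the right-hand side of (\ref{brauer}). As for the first, the $S$-invariant $V$-classes in $a$ are those which meet $a_0$, and each meets it in a single $V_0$-class. For $u\in a_0$, the $S$-invariant linear character $\pr u{\cdot}$ of $C_V(u)$ is trivial if and only if it is trivial on $C_{V_0}(u)$. So here the trace is the left-hand side of (\ref{brauer}).
\end{proof}

\begin{lemma}\label{Olayer}
The number $n_C(v)$ is the sum of $\pr xy$ over the pairs of $p$-elements in $C_C(v)$. Let $O$ be a normal $p$-subgroup of $C$, and let $\bar C=C/O$. Then
\begin{align*}
n_C(v)&=|C_O(v)|\sum_\theta n_{\bar C_\theta}(\bar v),\\
j_C(v)&=|C_O(v)|\sum_\theta\bigl(d(\theta)\,n_{\bar C_\theta}(\bar v)+j_{\bar C_\theta}(\bar v)\bigr),\\
l_C(v)&=|C_O(v)|\bigl(\lambda_O(v)\,z(\bar v)+l_{\bar C}(\bar v)\bigr).
\end{align*}
Here $\theta$ runs over the $v$-invariant elements of $\Irr(O,\alpha)$, the group $\bar C_\theta$ carries the cocycle $\alpha_\theta$, and $z(\bar v)$ is the number of $p$-elements of $\bar C$ centralizing $\bar v$.
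\end{lemma}

\begin{proof}
By the Glauberman correspondence, $|C_R(v)|n(R,v)$ is the sum of $\pr xy$ over the pairs in $C_R(v)$. The sum of $\mu_C(R,v)$ over $R\supseteq\langle x,y\rangle$ is $1$, and the first statement follows. In the same way $\sum_{\bar R}\mu_{\bar C}(\bar R,\bar v)|C_{\bar R}(\bar v)|=z(\bar v)$, which with (M2) gives the formula for $l_C$.

For the other two formulas we may assume by (M2) that $R\supseteq O$. The $v$-invariant characters $\theta$ lying under a $v$-invariant character of $R$ form one orbit of $C_R(v)$. Clifford theory therefore gives
\[
|C_R(v)|\,j(R,v)=|C_O(v)|\sum_\theta|C_{\bar R_\theta}(\bar v)|\bigl(d(\theta)\,n(\bar R_\theta,\bar v)+j(\bar R_\theta,\bar v)\bigr),
\]
and similarly for $n$. Now multiply by $\mu_C(R,v)$, sum over $R$, and apply (M1) to $\bar C_\theta\le\bar C$.
\end{proof}

When averaging these formulas we shall use the fact that a $p'$-element $\bar v$ has $|O:C_O(v)|$ lifts to a $p'$-element, and that a pair $(\bar u,\bar v)$ has $|O:C_O(u,v)|$ lifts to a pair of $p'$-elements. Induction along a chief series now gives
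\begin{equation}\label{lmean}
l(C)=\frac1{|C|}\sum_{g\in C}\lambda_C(g_{p'}).
\end{equation}
Also (M1) and (M2) show that $l^*_C(v)=\sum_x l_{C_C(x)}(v)$, summed over the $p$-elements centralizing $v$. Hence
\begin{equation}\label{lstar}
l^*[G,\alpha]=\sum_x l[C_G(x),\alpha],
\end{equation}
where $x$ runs over representatives of the $p$-classes of $G$.

\begin{definition}
We define
\begin{gather*}
A(G,\alpha)=2\sum_{\chi\in\Irr(G,\alpha)}d(\chi)-2j[G,\alpha],\qquad B(G,\alpha)=l^*[G,\alpha],\\
s(C)=2j(C)-\sum_x\bigl(2\nu|C_C(x)|-l(C_C(x))\bigr),
\end{gather*}
where $x$ runs over representatives of the $p$-classes of $C$. We write $c(G)$ for the sum of the $\F_p$-dimensions of the non-central $p$-factors in a chief series of $G$.
\end{definition}

Sorting the classes in (\ref{defects}) by their $p'$-parts, and using (\ref{lstar}), we obtain
\begin{equation}\label{identity}
2\nu(h(G))=A(G)-B(G)+\sum_u s(C_G(u)),
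\end{equation}
where $u$ runs over representatives of the $p'$-classes. The three inequalities are as follows.

\begin{proposition}\label{propS}
For every group $C$ we have $s(C)\ge0$ and $s(C)>\frac12c(C)-\log e$.
\end{proposition}

\begin{proposition}\label{propAB}
Let $G_1=G/O_{p'}(G)$. Then
\begin{enumerate}
\item $A(G)-B(G)\ge A(G_1)-B(G_1)\ge0$;
\item if $G_1$ is not a $p$-group, then $A(G_1)-B(G_1)\ge2\nu|G_1'|-\frac12c(G_1)-\frac13$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{propP}
If $P$ is a $p$-group then $\nu(h(P))\ge\nu|P'|$.
\end{proposition}

\begin{proof}[Deduction of Theorem~\ref{main}]
We have $\nu|G'|=\nu|G_1'|$, and $s(G)=s(G_1)$ by Lemma~\ref{Vlayer}(i). Discarding the terms with $u\ne1$ in (\ref{identity}) gives
\[
2\nu(h(G))\ge A(G_1)-B(G_1)+s(G_1).
\]
If $G_1$ is a $p$-group then the right-hand side is $2\nu(h(G_1))$, by (\ref{identity}), and Proposition~\ref{propP} applies. Otherwise the right-hand side exceeds $2\nu|G'|-\frac13-\log e$. Since $\frac13+\log_2e<2$ and $\nu(h(G))$ is an integer, it follows that $\nu(h(G))\ge\nu|G'|$.
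\end{proof}

\section{Proof of the inequality for a single centralizer}\label{entropy}

We first interpret $j(C)$ as a sum over characters. We write $[\varphi,\psi]_S$ for the inner product of restrictions to a subgroup $S$.

\begin{lemma}\label{family}
Let $\alpha$ be a $p$-cocycle on $C$. There is a set $\mathcal B$ of characters of $\mathbb{C}^\alpha C$, with integers $d_\varphi$ attached to its elements, such that
\begin{enumerate}
\item $|\mathcal B|=n(C,\alpha)$ and $\sum_\varphi d_\varphi=j(C,\alpha)$;
\item the elements of $\mathcal B$ are linearly independent on $p$-elements;
\item $\sum_\varphi p^{-2d_\varphi}[\varphi,\varphi]_S\le1/|S|$ for every $p$-subgroup $S$;
\item if $\alpha=1$ then $\mathcal B$ contains the trivial character, with $d_1=\nu|C|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|C|$, the trivial group being clear. If $O_{p'}(C)\neq1$, we inflate the set for $C/O_{p'}(C)$ and use Lemma~\ref{Vlayer}(i). Otherwise let $O=O_p(C)\ne1$. For each orbit representative $\theta\in\Irr(O,\alpha)$, and each $\psi$ in the set for $(\bar C_\theta,\alpha_\theta)$, let $\varphi$ be the Clifford correspondent of $\psi$, and put $d_\varphi=d(\theta)+d_\psi$. Then (iv) is clear, and (i) follows by averaging Lemma~\ref{Olayer}.

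The set of $p$-elements is a union of cosets of $O$. So a linear relation on this set may be separated according to $\theta$, and then gives a relation between the characters $\psi$ on the $p$-elements of $\bar C_\theta$. This proves (ii).

Since $[\varphi,\varphi]_S\le|SO:S|[\varphi,\varphi]_{SO}$, we may assume in (iii) that $S\supseteq O$. We decompose the restrictions to $S$ according to the $S$-orbits on $\Irr(O,\alpha)$, and apply the inductive hypothesis to the groups $S_\theta/O$. This bounds the sum by
\[
\sum_{\theta/S}\frac{\theta(1)^2}{|O|^2}\cdot\frac{|O|}{|S_\theta|}=\sum_{\theta\in\Irr(O,\alpha)}\frac{\theta(1)^2}{|O||S|}=\frac1{|S|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propS}]
Let $P$ be a Sylow $p$-subgroup of $C$. Choose representatives $x_1=1,x_2,\dots,x_k$ of the $p$-classes so that $P_i=C_P(x_i)$ is a Sylow subgroup of $C_i=C_C(x_i)$. Put $w(y)=|y^C\cap P|$.

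Let $m_{ij}$ be the proportion of elements of $C_i$ whose $p$-part is conjugate in $C$ to $x_j$. Then $|C|m_{ij}$ counts the commuting triples $(x,y,v)$ with $x\in x_i^C$ and $y\in x_j^C$. So the matrix $(m_{ij})$ is symmetric, its rows and columns sum to $1$, and $n(C)=k$ by Lemma~\ref{Olayer}.

\smallskip\noindent\emph{The classes.}
For any group $K$ we have $\sum_{v\in K}p^{-\lambda_K(v)}=|K|_{p'}$, by induction along a chief series. Let $a(K)$ be the number of $p'$-elements of $K$. By convexity, $\log(a(K)/|K|_{p'})$ is at most the mean of $\lambda_K(v)$ over these elements.

Fix $i$ and write $L=C_i$. Choose $g\in L$ uniformly, and then choose $y$ uniformly from $(g_p)^L\cap P_i$. With $K=C_L(y)$, the probability of a particular $y$ is
\[
\frac{a(K)}{|K|\,|y^L\cap P_i|}\le\frac{a(K)}{|K|_{p'}\,|P_i|},
\]
because $|y^L\cap P_i|\ge|y^L|_p$. Since $\lambda_K\le\lambda_L$, it follows from (\ref{lmean}) that the entropy of $y$ is at least $\nu|C_i|-l(C_i)$. On the other hand $1/(kw(y))$ is a probability distribution on $P$, so the entropy is at most the mean of $\log(kw(y))$. Hence
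\[
\rho_i:=\log k+\sum_jm_{ij}\log w(x_j)+l(C_i)-\nu|C_i|\ \ge\ 0 .
\]

\smallskip\noindent\emph{The characters.}
Take $\mathcal B$ from Lemma~\ref{family} with $\alpha=1$. The $k\times k$ matrix $\Phi=(\varphi(x_i))$ is invertible. Galois automorphisms permute its columns, so $|\det\Phi|^2$ is a positive integer. A theorem of Frobenius states that the sum of a character over the $p$-elements of $C$ is $|C|_p$ times an algebraic integer (see \cite[\S11.2]{Serre}). The matrix $\Phi\,\mathrm{diag}(1/|C_i|)\,\Phi^*$ is therefore $p$-integral, and so $|\det\Phi|^2\ge\prod_i|C_i|_p$. Hadamard's inequality for the Gram matrix on $P$ now gives
\[
\prod_\varphi[\varphi,\varphi]_P\ \ge\ |\det\Phi|^2\prod_i\frac{w(x_i)}{|P|}\ \ge\ \prod_i\frac{|C_i|_p\,w(x_i)}{|P|}.
\]
Put $\pi_\varphi=|P|\,p^{-2d_\varphi}[\varphi,\varphi]_P$, so that $\sum_\varphi\pi_\varphi\le1$ and $\pi_1=1/|P|$. The last inequality says that
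\[
2j(C)\ge\sum_i\bigl(\nu|C_i|+\log w(x_i)\bigr)-\sum_\varphi\log\pi_\varphi .
\]
As the columns of $(m_{ij})$ sum to $1$, we conclude that
\[
s(C)\ge\sum_i\rho_i-\sum_\varphi\log(k\pi_\varphi).
\]

The inequality of the arithmetic and geometric means shows at once that $s(C)\ge0$. Applied to the non-trivial $\varphi$ alone, it gives $-\sum_\varphi\log(k\pi_\varphi)>\log(|P|/k)-\log e$. Keeping only $\rho_1$, we obtain
\[
s(C)>\frac1{|C|}\sum_{g\in C}\bigl(\lambda_C(g_{p'})+\log w(g_p)\bigr)-\log e.
\]
Let $X$ run over the $p$-factors of a chief series of $C$. For $y\in P$ we have $w(y)\ge|y^P|\ge\prod_X|X:C_X(y)|$. So the summand above is at least $\sum_X\dim[X,g]$. Guralnick and Mar\'oti \cite{GM} have shown that the average dimension of the fixed spaces on a non-trivial irreducible module is at most half the dimension of the module. Hence $s(C)>\frac12c(C)-\log e$.
\end{proof}

\section{Reduction to linear groups}\label{gain}

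In this section we deduce Proposition~\ref{propAB} from the following lemma, which is proved in Section~\ref{lineargroups}. Let $\kappa=(1-\gamma)/\gamma$, so that $\kappa=2$ if $p=2$, and $\kappa=1$ otherwise.

\begin{lemma}\label{linear}
Let $H$ act faithfully and completely reducibly on a space of dimension $n\ge1$ over $\overline\F_p$. Then $\nu|H|\le\kappa(n-1)$, and $\lambda_H(u)\le\kappa\rk(u-1)$ for every $p'$-element $u\in H$.
\end{lemma}

We begin with an upper bound for $B$.

\begin{lemma}\label{upper}
If $\alpha$ is a $p'$-cocycle, then $B(G,\alpha)\le\gamma\sum_{g\in\Cl(G,\alpha)}\lambda_G(g_{p'})$.
\end{lemma}

\begin{proof}
By (\ref{lstar}) it is enough to show, for every group $L$, that $l[L,\alpha]\le\gamma\sum_u\lambda_L(u)$, summed over the $p'$-elements in $\Cl(L,\alpha)$. We use induction on $|L|$. If $V=O_{p'}(L)\ne1$, the claim follows from Lemma~\ref{Vlayer}(ii) and (\ref{count}), since $\lambda_{\bar L_\eta}(\bar u)\le\lambda_{\bar L}(\bar u)=\lambda_L(u)$.

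Otherwise let $O=O_p(L)$ and $\bar L=L/O$, and let $M$ be the direct sum of the chief factors of $L$ within $O$. Applying Lemma~\ref{Olayer} to the subgroups $C_O(u)\le C_L(u)$ gives
\[
l[L,\alpha]=l[\bar L,\alpha]+\frac1{|\bar L|}\sum_{(u,v)}\pr uv\,z(u,v)\dim[C_M(u),v].
\]
Here the pairs lie in $\bar L$, and $z(u,v)$ is the number of $p$-elements centralizing both $u$ and $v$. Lemma~\ref{average} allows us to replace the dimension by $\tau(u)$. For fixed $u$, the sum of $\pr uvz(u,v)$ over $v$ is the sum of $\pr ug$ over $g\in C_{\bar L}(u)$. The second term is therefore the sum of $\tau(u)$ over the regular $p'$-classes, and $\tau(u)\le\gamma\lambda_O(u)$. The claim follows by induction.
\end{proof}

To bound $A$ from below we use Glauberman's theorem \cite[Theorem 13.6]{Isaacs}. Let $O$ be a normal $p$-subgroup of $G$, and let $u\in G$. The theorem gives a canonical bijection $\theta\mapsto\theta_u$ from the $u$-invariant characters in $\Irr(O)$ to $\Irr(C_O(u))$. An extension $\hat\theta$ of $\theta$ to $O\langle u\rangle$ satisfies $\hat\theta(cu)=\varepsilon\theta_u(c)$ for all $c\in C_O(u)$, where $\varepsilon$ is a root of unity. By passing to a central extension we may apply this to $\Irr(O,\alpha)$.

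\begin{lemma}\label{glauberman}
\begin{enumerate}
\item The cocycles $\alpha_\theta$ and $\alpha_{\theta_u}$ are cohomologous on $C_G(u)_\theta/C_O(u)$.
\item We have $2(d(\theta)-d(\theta_u))\ge\lambda_O(u)$. If $\alpha=1$ then $2(d(\theta)-d(\theta_u))\ge\lambda_O(u)+\lambda_{\ker\theta}(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $p'$-parts agree, so it suffices to compare the cocycles on a Sylow $p$-subgroup $S/C_O(u)$. In a projective representation extending $\theta$, the group $S$ commutes with $u$, and so preserves its eigenspaces. By Glauberman's formula, a linear combination of the multiplicities of $\theta_u$ in these eigenspaces, with roots of unity as coefficients, is a root of unity. Hence one of the multiplicities is prime to $p$. The corresponding multiplicity space is a projective representation of the $p$-group $S/C_O(u)$, whose cocycle is the ratio of the two given ones. Since its degree is prime to $p$, this ratio is a coboundary.

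(ii) We may assume that $\alpha=1$. Put $r(\theta)=\log(\theta(1)/|\hat\theta(u)|)$, so that $d(\theta)-d(\theta_u)=\lambda_O(u)-r(\theta)$. We prove that $2r(\theta)\le\lambda_{O/\ker\theta}(u)$ by induction on $|O|$. We may assume that $\theta$ is faithful and non-linear. Then $Z=Z(O)$ is cyclic and centralized by $u$. Let $E/Z$ be a minimal $u$-invariant subgroup of $Z(O/Z)$, and put $U=C_O(E)$ and $a=\lambda_E(u)$.

If $E$ is non-abelian then $Z(E)=Z$, and $O$ is the central product of $E$ and $U$. Accordingly $\theta=\theta_0\otimes\theta_1$. The endomorphism algebra of $\theta_0$ has a basis indexed by $E/Z$, on which $u$ has trace $|C_{E/Z}(u)|$. So $2r(\theta_0)=a$, and the inductive hypothesis for $\theta_1$ gives the result.

If $E$ is abelian then $O/U$ is dual to $E/Z$. Now $\theta$ is induced from a $u$-invariant character $\theta_1$ of $U$, lying over a $u$-invariant linear character of $E$. The formula for induced characters gives $r(\theta)=a+r(\theta_1)$. Since $[E,u]\le\ker\theta_1$, we have $\lambda_{U/\ker\theta_1}(u)\le\lambda_O(u)-2a$, and again the result follows.
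\end{proof}

We apply Lemma~\ref{Olayer} to each $C_O(u)\le C_G(u)$, and use Lemma~\ref{glauberman}(i) to identify the cocycles. Since $\pr{ux}{vy}=\pr uv\pr xy$, we obtain
\[
j[G,\alpha]=\sum_{\theta/G}\Bigl(j[\bar G_\theta,\alpha_\theta]+\sum_{a\in\Cl(\bar G_\theta,\alpha_\theta)}d(\theta_u)\Bigr),
\]
where $\bar G=G/O$, and $u$ is a $p'$-element lifting $a_{p'}$. Hence
\begin{equation}\label{Arec}
A(G,\alpha)=\sum_{\theta/G}\Bigl(A(\bar G_\theta,\alpha_\theta)+\sum_{a\in\Cl(\bar G_\theta,\alpha_\theta)}2\bigl(d(\theta)-d(\theta_u)\bigr)\Bigr).
\end{equation}
For a normal $p'$-subgroup $V$, Lemma~\ref{Vlayer}(ii) shows that $A(G,\alpha)$ and $B(G,\alpha)$ are the sums of the corresponding quantities for the pairs $((G/V)_\eta,\alpha_\eta)$. By induction $A(G,\alpha)\ge0$ for every cocycle. Then (\ref{Arec}) and (\ref{count}) give
\begin{equation}\label{lower}
A(G,\alpha)\ge\sum_{g\in\Cl(G,\alpha)}\lambda_O(g_{p'}).
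\end{equation}

Suppose now that $O_{p'}(G)=1$. Put $O=O_p(G)$, $\bar G=G/O$ and $V=O_{p'}(\bar G)$. Call a chief factor $X$ of $G$ within $O$ \emph{active} if $V$ acts non-trivially on it. The group $\bar G$ acts faithfully on $O/\Phi(O)$, and $O_p(\bar G)=1$, so $V$ acts faithfully on the sum of the active factors. The same is then true of $\bar G$, since $C_{\bar G}(V)\le V$. Lemma~\ref{linear} therefore gives
\begin{equation}\label{active}
\gamma\lambda_{\bar G}(u)\le(1-\gamma)\sum_{X\text{ active}}\lambda_X(u).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{propAB}(i)]
We claim that $A(G,\alpha)\ge B(G,\alpha)$ for every $p'$-cocycle $\alpha$. If $O_{p'}(G)\ne1$ this follows by induction. If $O_{p'}(G)=1$ then $\gamma\lambda_G(u)\le\lambda_O(u)$ by (\ref{active}), and it follows from Lemma~\ref{upper} and (\ref{lower}). Finally, decompose $A(G)-B(G)$ over the characters of $O_{p'}(G)$. The trivial character contributes $A(G_1)-B(G_1)$, and every other term is non-negative.
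\end{proof}

\begin{proof}[Proof of Proposition~\ref{propAB}(ii)]
We may assume that $G=G_1$, and we keep the notation above; now $V\ne1$. Put $G^+=\bar G/V$, so that $O_{p'}(G^+)=1$, and let
\[
E(G)=A(G)-\gamma\sum_{g\in\Cl(G)}\lambda_G(g_{p'}).
\]
By Lemma~\ref{upper} it suffices to prove the stated bound for $E(G)$, which we do by induction.

Let $U$ be a Hall $p'$-subgroup of the preimage of $V$, and put $N=[O,U]\trianglelefteq G$. Choose a chief series $O=N_0>\dots>N_r=1$ passing through $N$, and write $X_i=N_{i-1}/N_i$. The active factors all lie within $N$. Let $k_i(u)$ be the number of classes of $G/N_i$ whose $p'$-part is conjugate to the image of $u$, and let $\Delta_i(u)=k_i(u)-k_{i-1}(u)\ge0$. Then $\Delta_i(u)\ge1$ if $C_{X_i}(u)\ne1$, and $\Delta_i(u)\ge p-1$ if $X_i$ is central.

Suppose that $\theta\in\Irr(O/N_i)$ is $u$-invariant. Since $X_i$ is central in $O/N_i$, the kernel of $\theta$ contains $[X_i,u]$. We use this in Lemma~\ref{glauberman}(ii), and apply (\ref{count}) to $G$ and to each $G/N_i$. As $A(\bar G)\ge A(G^+)\ge E(G^+)$, equation (\ref{Arec}) gives
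\[
A(G)\ge E(G^+)+\sum_u\sum_i\lambda_{X_i}(u)\bigl(k_r(u)+k_i(u)\bigr),
\]
where $u$ runs over representatives of the $p'$-classes. Say that $(u,i)$ is \emph{admissible} if $\bar u\in V$, or if $X_i$ is not active. When $\bar u\in V$ we have $\lambda_{\bar G}(u)=0$; for other $u$ we use (\ref{active}). We find that $E(G)-E(G^+)$ is at least
\begin{equation}\label{income}
\sum_{(u,i)\text{ admissible}}\lambda_{X_i}(u)\Bigl((2-\gamma)\Bigl(k_0(u)+\sum_{m\le i}\Delta_m(u)\Bigr)+(1-\gamma)\sum_{m>i}\Delta_m(u)\Bigr).
\end{equation}
We pick out three disjoint sets of terms from this sum. We shall use repeatedly the following observation. If a $p'$-group has no non-zero fixed vectors on $X$, then the mean of $\lambda_X$ over that group, or over a coset of it in a larger $p'$-group, is at least $\frac12\dim X$. Indeed the Brauer character $\beta$ of $X$ has mean zero, and $2\lambda_X(u)\ge\dim X-\mathrm{Re}\,\beta(u)$.

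\smallskip\noindent\emph{Step 1: non-central factors.}
For a non-central factor $X=X_i$, let $I(X)$ be the sum of $(2-\gamma)\lambda_X(u)(1+\Delta_i(u))$ over admissible $u$. Apply the observation to $V$ if $X$ is active, and to a non-trivial normal $p'$-subgroup of $G/C_G(X)$ otherwise. This gives an admissible $u$ with $\lambda_X(u)\ge\frac12\dim X$. Either $\lambda_X(u)=\dim X$ or $\Delta_i(u)\ge1$, so this $u$ alone shows that
\[
I(X)\ge(2-\gamma)\dim X\ge\tfrac32\dim X.
\]

\smallskip\noindent\emph{Step 2: central factors.}
Choose $u$ with $\bar u\in V$ and $\lambda=\lambda_O(u)$ as large as possible. Then $\lambda\ge1$, and $\lambda\ge2$ if $p=2$. If $X_m$ is central, the terms involving $\Delta_m(u)$ contribute at least $(p-1)(1-\gamma)\lambda$. If $X_m$ lies above $N$ they contribute at least $(p-1)(2-\gamma)\lambda>2$. So each central factor contributes at least $2$, unless it lies within $N$ and $(p,\lambda)$ is $(3,1)$ or $(2,2)$.

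By the observation, the active factors have total dimension less than $2\lambda$. Moreover every factor within $N/\Phi(N)$ is active. If $(p,\lambda)=(3,1)$ then $|N|=3$, and $N$ has no central factor. If $(p,\lambda)=(2,2)$ there is just one active factor $X$. It has dimension $2$, since in dimension $3$ the group $V$ would contain an element of order $7$. Now $U$, and hence $N$, centralizes $\Phi(N)$, and it follows that $|N|\le8$. There is at most one central factor within $N$, and it contributes at least $\frac43$; also $I(X)\ge\frac32\dim X+\frac13$. Thus we fall short by at most $\frac13$. This can happen only if $\bar G\le\GL_2(2)$, and so only if $|G^+|\le2$.

\smallskip\noindent\emph{Step 3: a $p$-group at the top.}
Suppose that $G^+$ is a non-abelian $p$-group. We find a further contribution of $2\nu|(G^+)'|$. Let $V_0\le V$ be a minimal normal subgroup of $\bar G$, and let $X$ be a factor on which it acts non-trivially. Let $\eta$ be an eigencharacter of $V_0$ on $X$, and let $S$ be a Sylow $p$-subgroup of $\bar G_\eta$. Then $|G^+|=p^a|S|$, where $p^a\le\dim X$. Since $\eta\ne1$, the group $S$ fixes some $u\ne1$ in $V_0$. The group $C_{\bar G}(u)$ has a normal $p$-complement, so $k_0(u)\ge1+(p-1)\nu|S|$. The terms $(2-\gamma)\lambda_O(u)(k_0(u)-1)$ of (\ref{income}) have not yet been used, and they contribute at least $2\nu|S|$.

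If $V_0$ is cyclic then $\bar G'\le\bar G_\eta$, and this is enough. In general $\nu|(G^+)'|\le\nu|S|+a-2$, so we may assume that $a\ge3$ and that $V_0$ is not cyclic. Since $p^a/4\ge2(a-2)$, it suffices to show that $I(X)\ge\frac74\dim X$.

Take $u_1\in V_0$ with $\lambda_X(u_1)$ maximal; its class contributes at least $\frac32\dim X$. If $V\ne V_0$, the observation gives $u_2\in V\setminus V_0$ contributing at least $\frac34\dim X$. If $V_0\setminus\{1\}$ is not a single class, then the complement in $V_0$ of the class of $u_1$ is not a subgroup. So $u_1$ is a product of two elements of this complement, one of which contributes at least $\frac38\dim X$. In the remaining case $G^+$ is transitive on $V_0\setminus\{1\}$, so $|V_0|=p^b+1$ with $b\ge3$. Such a number is never a power of $2$. Hence $p=2$, and $V_0$ is a $q$-group with $q\ge3$. Then $\lambda_X(u_1)\ge\frac23\dim X$, and $u_1$ has fixed points on $X$, being conjugate into $\ker\eta$. So $I(X)\ge\frac{20}9\dim X$.

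\smallskip
Steps 1 and 2 show that (\ref{income}) is at least $2\nu|O|-\frac12(c(G)-c(G^+))$, apart from the possible shortfall of $\frac13$ when $|G^+|\le2$. Also $\nu|G'|\le\nu|O|+\nu|(G^+)'|$. If $G^+$ is not a $p$-group, the inductive hypothesis finishes the proof. If it is a $p$-group then $E(G^+)\ge0$, and Step~3 does so.
\end{proof}

\section{Proof of the lemma for linear groups}\label{lineargroups}

We prove Lemma~\ref{linear} by induction on $n$. The case $n=1$ is trivial. Both inequalities pass to subdirect products, so we may assume that $H$ is irreducible.

\subsection*{The imprimitive case}
Here $H\le H_1\wr T$, where $H_1$ is irreducible of degree $n_1$, and $T$ is a primitive permutation group of degree $m\ge2$. Since $\nu|T|\le m-1$, the bound for $\nu|H|$ follows. For each cycle $\sigma$ of $u$ on the blocks, let $u_\sigma\in H_1$ be induced on one of its blocks by $u^{|\sigma|}$. Then
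\begin{equation}\label{wreath}
\begin{aligned}
\lambda_H(u)&\le\lambda_T(u)+\sum_\sigma\bigl((|\sigma|-1)\nu|H_1|+\lambda_{H_1}(u_\sigma)\bigr),\\
\rk(u-1)&=\sum_\sigma\bigl((|\sigma|-1)n_1+\rk(u_\sigma-1)\bigr).
\end{aligned}
\end{equation}
It is therefore enough to show that $\lambda_T(u)\le\kappa b$, where $b=\sum_\sigma(|\sigma|-1)$.

If $p\nmid m$ then $O_p(T)=1$. We apply the inductive hypothesis to the sum of the composition factors of the deleted permutation module, on which $u-1$ has rank $b$.

Otherwise $T$ is an affine group on $\F_p^a$, and we may assume that $u$ is linear. Let $t=\dim[\F_p^a,u]$. By induction $\lambda_T(u)\le(1+\kappa)t$, and if $m$ is $p$ or $4$ then $\lambda_T(u)=t$. The element $u$ moves $p^a-p^{a-t}$ points, in cycles of length at least $1/\gamma$. So $b\ge(1-\gamma)(p^a-p^{a-t})$, and the required inequality follows in each case.

\subsection*{The primitive case}
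Every abelian normal subgroup of $H$ now lies in the group $Z$ of scalars in $H$. Let $N/Z$ be the socle of $H/Z$. Then $N$ is a $p'$-group, and the commutator form is non-degenerate on every $H$-invariant subgroup of $N/Z$. So $N/Z$ is an orthogonal sum of irreducible symplectic modules $W_i$, say of orders $e_i^2$. The automorphisms of $N$ which are trivial on $Z$ and $N/Z$ are inner, and $C_H(N)=Z$. Hence $H/N$ embeds in $\prod_i\Sp(W_i)$.

We lift the representation of the $p'$-group $N\langle u\rangle$ to characteristic zero. It factorizes as a tensor product, with one factor of degree $e_i$ for each $i$ and a further factor on which $N$ is trivial. Let $w_i$ be the tensor factor of $u$ belonging to $W_i$, and let $c_i$ be the codimension of its largest eigenspace. For a tensor product of matrices of sizes $e_1,e_2\ge2$, this codimension is at least $\max(e_2c_1,e_1c_2)\ge c_1+c_2$. Therefore $\rk(u-1)\ge\sum_ic_i$, and also $n-1\ge\sum_i(e_i-1)$.

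We may thus treat a single module $W=\F_q^{2k}$, where $q\neq p$, and drop the subscripts. Let $T$ be the image of $H$ in $\Sp(W)$, so that $e=q^k$. We need
\begin{equation}\label{goal}
\nu|T|\le\kappa(e-1)\qquad\text{and}\qquad\lambda_T(u)\le\kappa c .
\end{equation}
For the second inequality we may assume that $t=\dim[W,u]\ge1$. Then some commutator $w^{-1}w^f$, with $f\in N$, represents a non-zero element of $W$. Its eigenspaces have dimension at most $e/2$, and it fixes a subspace of codimension at most $2c$. Hence $c\ge\lceil e/4\rceil$.

The order formula for $\Sp_{2k}(q)$ gives
\begin{align*}
\nu|\Sp(W)|&\le\lfloor k\log(q+1)\rfloor+\nu(k!)&&\text{if $p$ is odd,}\\
\nu|\Sp(W)|-1&\le\lfloor k\log(q+1)\rfloor+2k-2&&\text{if $p=2$.}
\end{align*}
The left-hand sides bound $\lambda_T(u)$; for $p=2$ this is because $-1$ is central. The right-hand sides are at most $\kappa\lceil q^k/4\rceil$, except when $p=3$, $q=2$ and $k\in\{2,3,4\}$. This proves (\ref{goal}) outside these three cases. In them $\nu|T|$ is at most $2$, $4$ and $5$ respectively, so only the second inequality remains.

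\subsection*{The three remaining cases}
We first claim that $\lambda_T(u)\le t$. We have $T\le T_1\wr S_m$, where $m\le4$ and $T_1$ is a primitive soluble subgroup of $\GL_d(2)$ with $2\le d\le8$. By (\ref{wreath}) it suffices to show that $\nu|T_1|\le d-1$, and that $\lambda_{T_1}(v)\le\rk(v-1)$ for $v\in T_1\setminus\{1\}$. The structure theory of primitive soluble linear groups \cite[\S\S1--2]{MW} leaves two possibilities: either $T_1\le\Gamma\mathrm{L}_1(2^d)$, or $d=6$ and $T_1\le3^{1+2}.\GL_2(3)$, acting semilinearly on $\F_4^3$. The bound for $\nu|T_1|$ holds in both.

In the first case $\lambda_{T_1}(v)\le\nu(2^d-1)\le d/2\le\rk(v-1)$. In the second case, if $v$ is $\F_4$-linear then it centralizes both $3$-factors of order $3$, and so $\lambda_{T_1}(v)\le2\le\rk(v-1)$. If $v$ is not $\F_4$-linear then $\rk(v-1)\ge3$. Equality forces $v^2=1$, in which case $v$ acts as a reflection on $3^2$ and $\lambda_{T_1}(v)\le3$. As $\nu|T_1|\le4$, the claim follows.

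Conjugation by $w$ permutes, up to scalars, a basis of the matrix algebra indexed by $W$. Its scalars on the fixed lines form a linear character of $C_W(u)$. So $|\tr w|^2$ is $0$ or $|C_W(u)|$. Scale $w$ so that its largest eigenspace has eigenvalue $1$. Then $|\tr w|\ge e-2c$, and therefore
\[
c\ge2^{k-1}(1-2^{-t/2}),
\]
with equality only if $w^2=1$. In that event $u$ acts on $W$ as an involution, so $t\le k$.

If $k=4$, then either $t\le4\le c$ or $c\ge7$. If $k=3$, then $c\ge t$ for $t\le3$, and $c\ge4$ for $t\ge4$. In both cases $\lambda_T(u)\le c$.

If $k=2$, we have only to exclude $\lambda_T(u)=2$ with $c=1$. Then $t\ge2$, and so $w$ is a reflection. A soluble subgroup of $\Sp_4(2)\cong S_6$ of order divisible by $9$ has a normal Sylow $3$-subgroup, which $u$ must invert. This subgroup contains an element $z$ with $|C_W(z)|=4$, and $z$ is the product of the images of $u$ and a conjugate of $u$. So $z$ is induced by a product of two reflections, with eigenvalues $1,1,\xi,\xi^{-1}$, say. The trace $2+\xi+\xi^{-1}$ must be $0$ or $2$, whence $\xi^4=1$. This is impossible, since $z$ has order $3$. Lemma~\ref{linear} is proved. \qed

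\section{Proof in the prime-power case}\label{pgroups}

We prove Proposition~\ref{propP} by induction on $|P|$. We may assume that $n=|P'|>1$. Let $m=|P:P'|$, and let $r$ be the number of maximal subgroups of $P$; thus $m\ge1+(p-1)r$ and $m\ge p^2$. Every non-linear irreducible character is induced from a maximal subgroup. So there is a maximal subgroup $H$ such that the sum of $\chi(1)^2$, over the irreducible $\chi$ induced from $H$, is at least $\beta|P|$, where $\beta=(1-1/n)/r$.

By Lemma~\ref{coset} (here it is \cite[Lemma 2]{BW}, together with Brauer's permutation lemma), the following three numbers have a common value $t$: the number of $P$-invariant characters in $\Irr(H)$, the number of classes of $P$ in $H$ which do not split in $H$, and the number of classes in a coset $Hg\ne H$. Let $\Theta$ be the sum of $\log\theta(1)$ over these characters. Let $\Sigma_0$ and $\Sigma_1$ be the sums of $\log|K|$ over these two sets of classes; power maps show that $\Sigma_1$ does not depend on the coset. An invariant character has $p$ extensions, while the other characters and the split classes fuse in sets of $p$. Counting accordingly, we obtain
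\[
\nu(h(P))=\frac1p\,\nu(h(H))+\Bigl(1-\frac1p\Bigr)(\Sigma_0+p\Sigma_1)-\Bigl(p-\frac1p\Bigr)\Theta .
\]

There are $t|H|$ pairs in $Hg\times H$. Each coordinate of a random such pair is equally distributed between the $t$ classes concerned, and is uniform within each class. Subadditivity of entropy gives $\Sigma_0+\Sigma_1\ge t\log(|H|/t)$. The pairs in $Hg\times Hg$ give $2\Sigma_1\ge t\log(|H|/t)$ in the same way. Since $\nu(h(H))\ge0$ by induction, we have
\[
\nu(h(P))\ge\frac{p^2-1}{2p}\bigl(t\log(|H|/t)-2\Theta\bigr).
\]

The squared degrees of the non-invariant characters of $H$ sum to at least $\beta|H|$. We share this amount equally between the $m/p=|H|/n$ invariant linear characters. So we give each of them the weight $1+\beta n$, and give every other invariant $\theta$ the weight $\theta(1)^2$. These $t$ weights sum to at most $|H|$, and hence $2\Theta+(m/p)\log(1+\beta n)\le t\log(|H|/t)$. It follows that
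\[
h(P)\ge\Bigl(1+\frac{n-1}r\Bigr)^{b},\qquad\text{where } b=\frac{(p^2-1)m}{2p^2}>1 .
\]

As $h(P)$ is a power of $p$, it suffices to show that $h(P)>n/p$. If $p$ is odd, or if $p=2$ and $r=3$, then $b/r\ge1/p$, and this follows from Bernoulli's inequality. If $p=2$ and $r\ge7$, then $b/3\ge1$ and $b/3>r/8$, so that $h(P)\ge(1+(n-1)/8)^3>n/2$. \qed

\medskip
Theorem~\ref{main} is now established, and it may help to retrace the argument. Lemma~\ref{linear} shows that the upper bound for $B$ obtained from Lemma~\ref{average} is covered by the lower bound for $A$, and the surplus gives Proposition~\ref{propAB}. By the identity (\ref{identity}), this combines with Proposition~\ref{propS} to give the theorem at the prime $p$, unless $G$ has a normal $p$-complement. In that case the identity reduces the theorem to Proposition~\ref{propP}.

\section{Application: The primes dividing $h(G)$}

Harouni \cite[Corollary 3.3]{Harouni} determined the prime divisors of $h(G)$ for nilpotent groups. Theorem~\ref{main} allows us to do so for all soluble groups.

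\begin{theorem}
Let $G$ be a finite soluble group. A prime $p$ divides $h(G)$ if and only if it divides $|G'|$.
\end{theorem}

\begin{proof}
One implication is given by Theorem~\ref{main}. Suppose that $p\nmid|G'|$. Then $G=V\rtimes P$, where $V$ is a $p'$-group and $P$ is an abelian $p$-group. A $P$-orbit on $\Irr(V)$ with stabilizer $S$ lies under exactly $|S|$ irreducible characters of $G$, each of defect $\nu|S|$. A $P$-orbit on the classes of $V$ with stabilizer $S$ contains the $p'$-parts of exactly $|S|$ classes of $G$, each having a centralizer whose order has $p$-part $|S|$. The actions of $P$ on the characters and on the classes of $V$ are permutation isomorphic \cite[Theorem 13.24]{Isaacs}. So the two sums in (\ref{defects}) are equal, and $p\nmid h(G)$.
\end{proof}

\end{document}
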